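\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[The half-liberated orthogonal group]{A direct approach to the representations of the half-liberated orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Banica and Vergnioux which classifies
  the irreducible representations of $O_n^*$ by highest weights. Starting from
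  the defining relations, we identify the coordinate coalgebra of $O_n^*$ with
  the sum of two homogeneous components of the coordinate coalgebra of $U_n$.
  The argument needs no diagrams, no Tannakian duality and no knowledge of the
  projective version. We recover as well the fusion rules, and we deduce the
  growth exponent $n^2-1$ from Cramer's rule.
\end{abstract}

\maketitle

\section*{Introduction}

Many compact quantum groups in the sense of Woronowicz \cite{wo1} are given by
generators and relations, and it is usually hard to read their representations
from such a presentation. Wang's free orthogonal group $O_n^+$, for instance,
has self-adjoint coordinates $u_{ij}$ which are only required to form an
orthogonal matrix \cite{wan}. By imposing on these coordinates the relations
$abc=cba$, Banica and Speicher \cite{bsp} obtained the half-liberated orthogonal
group $O_n^*$.

The irreducible representations of $O_n^*$ were determined by Banica and
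Vergnioux \cite{bve}. They are classified by their highest weights, which belong
to a non abelian group $L_n$, and they correspond to the irreducible
representations of $U_n$ whose highest weight has sum $0$ or $1$. The difficulty
lies in the link with $U_n$, which has been approached in several ways:
\begin{enumerate}
\item The original proof compares spaces of intertwiners. It uses Brauer's
  theorem for $U_n$, and the analogous result for $O_n^*$ from \cite{bsp}. The
  latter rests on Tannakian duality \cite{wo2} and on a generation result for
  pairings.
\item Bichon and Dubois-Violette \cite{bdv} found a shorter proof, by embedding
  the Hopf algebra of $O_n^*$ into a crossed product $\cR(U_n)\rtimes\Z_2$. They
  first identify its even part with $\cR(PU_n)$, using the presentation which
  comes from $PU_n=\mathrm{Aut}(M_n(\C))$. They then apply the five lemma for
  Hopf algebras from \cite{bbcc}. Bichon's study of the half-liberated sphere
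  \cite{bic} also starts from the even part, and concludes by a grading
  argument.
\item Closely related to the crossed product is the $2\times2$ matrix model of
  Banica, Curran and Speicher \cite{bcs}. Its faithfulness can be studied by
  computing Haar integrals, see \cite{ban}.
\end{enumerate}

\vspace{3ex}

In this paper we obtain the link with $U_n$ directly from the relations. If
$v_\alpha$ are the coordinates of $U_n$, the matrix model provides a linear map:
$$u_{\alpha_1}u_{\alpha_2}u_{\alpha_3}\ldots\ \longmapsto\
v_{\alpha_1}\bar v_{\alpha_2}v_{\alpha_3}\ldots$$

We show that this formula can be read from right to left. Indeed, the only
relations between the functions $v_\alpha$, $\bar v_\alpha$ are commutativity
and $v\bar v^t=1$. On alternating monomials the first becomes $abc=cba$, and the
second becomes $uu^t=1$. This gives an isomorphism of coalgebras, which is all
that a classification of representations requires. Since the maps only have to
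be linear, the even and odd parts are treated together, and the equality
$PO_n^*=PU_n$ is now a consequence of the proof instead of being a step in it.

The results themselves are those of \cite{bve} and \cite{bdv}. Our contribution
consists of the proof of Theorem~2.2, and of the estimate in Theorem~5.2. Two
ideas in the former have earlier sources. Permuting the letters of a word within
the positions of a given parity is the method applied in \cite{bve} to the group
$L_n$. Restricting an ideal generated in degree zero to a homogeneous component
is a step in the study of the subgroups of $O_n^*$ in Section~4 of \cite{bdv}.
For recent work on related half-liberations from the point of view of graded
algebras, see \cite{abs}, \cite{rem}.

\vspace{3ex}

The isomorphism is constructed in Sections~1 and~2. In Section~3 we deduce the
classification, that is, Theorems~6.2 and~7.4 of \cite{bve}, from the classical
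highest weight theorem for $U_n$. Sections~4 and~5 contain the applications to
fusion rules and growth. No result on $O_n^*$ is assumed, apart from its
definition.

\section{Alternating monomials}

We begin with the algebra to be studied, which comes from \cite{bsp}.

\begin{definition}
  $A_o^*(n)$ is the universal unital $C^*$-algebra on self-adjoint generators
  $u_{ij}$, with $1\leq i,j\leq n$, and relations:
  $$uu^t=u^tu=1,\qquad abc=cba\quad\text{for } a,b,c\in\{u_{ij}\}$$
  Its comultiplication and counit are given by
  $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ and
  $\varepsilon(u_{ij})=\delta_{ij}$.
\end{definition}

Pairs of indices will often be denoted $\alpha$, $\beta$, $\gamma$. A word of
length $k\geq0$ is a product $u_{\alpha_1}\ldots u_{\alpha_k}$, and the words
span a dense Hopf $*$-algebra $\cA\subset A_o^*(n)$.

By a corepresentation we mean a matrix $r\in M_N(\cA)$ such that
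$\Delta(r_{ij})=\sum_kr_{ik}\otimes r_{kj}$ and
$\varepsilon(r_{ij})=\delta_{ij}$. Up to equivalence, these are the finite
dimensional unitary representations of $O_n^*$, see \cite{wo1}, \cite{wo3}. The
space $\Hom(r,s)$ consists of the scalar matrices $T$ such that $Tr=sT$. Note
that the product of $\cA$ plays no role in these notions, nor in those of
equivalence, direct sum and irreducibility.

On the classical side, let $v_{ij}:U_n\to\C$ be the matrix coordinates, and let
$\cR$ be the algebra generated by the functions $v_{ij}$, $\bar v_{ij}$. Its
corepresentations are the finite dimensional continuous representations of
$U_n$. We have $\cR=\bigoplus_{m\in\Z}\cR_m$, where:
$$\cR_m=\{f\in\cR~|~f(tg)=t^mf(g),\ \forall t\in\T,\ \forall g\in U_n\}$$

In this grading $v_{ij}$ has degree $1$, and $\bar v_{ij}$ has degree $-1$.

\begin{proposition}
  There is a morphism of coalgebras $\theta:\cA\to\cR$ given on words by:
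  $$\theta(u_{\alpha_1}u_{\alpha_2}u_{\alpha_3}\ldots)
  =v_{\alpha_1}\bar v_{\alpha_2}v_{\alpha_3}\ldots$$
\end{proposition}

\begin{proof}
  We use the model of \cite{bcs}. Consider the self-adjoint matrices
  $V_\alpha=\left(\begin{smallmatrix}0&v_\alpha\\ \bar
      v_\alpha&0\end{smallmatrix}\right)$. Their products are:
  $$V_\alpha V_\beta=
  \begin{pmatrix}v_\alpha\bar v_\beta&0\\0&\bar v_\alpha v_\beta\end{pmatrix},
  \qquad V_\alpha V_\beta V_\gamma=
  \begin{pmatrix}0&v_\alpha\bar v_\beta v_\gamma\\
    \bar v_\alpha v_\beta\bar v_\gamma&0\end{pmatrix}$$

  Since $v$ and $\bar v$ are unitary, the first formula shows that $(V_{ij})$ is
  orthogonal. The second one is symmetric in $\alpha$, $\gamma$. Hence
  $u_\alpha\mapsto V_\alpha$ defines a morphism $A_o^*(n)\to M_2(C(U_n))$. We
  let $\theta(a)$ be the sum of the two entries in the first row of the image of
  $a$. This is a linear map, with the required values on words.

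  Applied entrywise, $\theta$ sends $u^{\otimes k}$ to the $k$-fold product
  $v\otimes\bar v\otimes v\otimes\ldots$ Both matrices are corepresentations,
  and the entries of the matrices $u^{\otimes k}$ span $\cA$, so $\theta$
  respects $\Delta$ and $\varepsilon$.
\end{proof}

\section{The inverse map}

In order to invert $\theta$ we need the relations between the coordinates of
$U_n$. Let $P=\C[x_{ij},y_{ij}]$ be the polynomial ring in $2n^2$ commuting
variables, graded by $\deg x_{ij}=1$ and $\deg y_{ij}=-1$. We have a surjective
morphism of graded algebras:
$$\pi:P\to\cR,\qquad x_{ij}\mapsto v_{ij},\quad y_{ij}\mapsto\bar v_{ij}$$

The next statement is classical, and we include its proof.

\begin{lemma}
  The coordinates of $U_n$ have the following properties:
  \begin{enumerate}
  \item The $n^2$ functions $v_{ij}$ are algebraically independent.
  \item The ideal $\Ker\pi$ is generated by the elements
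    $\rho_{ij}=\sum_kx_{ik}y_{jk}-\delta_{ij}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $F$ be a polynomial with $F(v)=0$. The entire function $H\mapsto
  F(e^{iH})$ vanishes on the Hermitian matrices, which are a real form of
  $M_n(\C)$, so it vanishes everywhere. Thus $F$ is zero near $1\in M_n(\C)$,
  and $F=0$.

  (2) The ideal $I$ generated by the $\rho_{ij}$ is contained in $\Ker\pi$.
  Modulo $I$ we have $xy^t=1$, so $\det(x)$ is invertible and
  $\det(x)y^t=\adj(x)$, the adjugate matrix. Hence for any $f\in P$ there are
  $N\in\N$ and a polynomial $F$ such that $\det(x)^Nf=F(x)$ modulo $I$. If
  $\pi(f)=0$ then $F(v)=0$, so $F=0$ by (1), and $f\in I$.
\end{proof}

We can now prove the result on which the rest of the paper depends.

\begin{theorem}
  $\theta$ is an isomorphism of coalgebras from $\cA$ onto $\cR_0\oplus\cR_1$.
\end{theorem}

\begin{proof}
  A monomial of degree $0$ or $1$ in $P$ can be written as
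  $x_{\alpha_1}y_{\alpha_2}x_{\alpha_3}\ldots$, uniquely up to a permutation of
  the odd positions and a permutation of the even positions. The word
  $u_{\alpha_1}u_{\alpha_2}u_{\alpha_3}\ldots$ is unchanged by such
  permutations, because the relation $abc=cba$ exchanges the letters at any two
  positions $l$, $l+2$. The monomials being a basis, we get a surjective linear
  map:
  $$\eta:P_0\oplus P_1\to\cA,\qquad
  x_{\alpha_1}y_{\alpha_2}x_{\alpha_3}\ldots\mapsto
  u_{\alpha_1}u_{\alpha_2}u_{\alpha_3}\ldots$$

  We have $\theta\eta=\pi$ on $P_0\oplus P_1$, so the image of $\theta$ is
  $\cR_0\oplus\cR_1$.

  Assume now that $\theta(\eta(f))=0$. By Lemma~2.1 we can write
  $f=\sum\rho_{ij}f_{ij}$. Since the $\rho_{ij}$ have degree $0$, we may replace
  each $f_{ij}$ by its component in $P_0\oplus P_1$. By definition
  $\eta(x_\alpha y_\beta h)=u_\alpha u_\beta\,\eta(h)$ for $h\in P_0\oplus P_1$,
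  and therefore:
  $$\eta(f)=\sum_{ij}\Big(\sum_ku_{ik}u_{jk}-\delta_{ij}\Big)\eta(f_{ij})=0$$

  Thus $\theta$ is injective.
\end{proof}

\begin{corollary}
  The map $r\mapsto\theta(r)$ is a bijection from the corepresentations of
  $A_o^*(n)$ onto the representations of $U_n$ having their coefficients in
  $\cR_0\oplus\cR_1$. It preserves dimensions, direct sums and irreducibility,
  and we have:
  $$\Hom(r,s)=\Hom(\theta(r),\theta(s))$$
\end{corollary}

\begin{proof}
  All these notions depend only on the coalgebra structure.
\end{proof}

With $r=u^{\otimes k}$ and $s=u^{\otimes l}$ we obtain the equality of
intertwiner spaces which is proved by diagrams in Theorem~2.5 of \cite{bve}.

\section{Highest weights}

Corollary~2.3 already describes all the corepresentations. It remains to express
it in the language of weights.

We identify $\Z^n$ with the dual of the diagonal torus $\T^n\subset U_n$, and we
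denote by $f\mapsto f'$ the restriction map $\cR\to\C[\Z^n]$. For a
representation $w$ of $U_n$, the element $\Tr(w)'\in\N[\Z^n]$ can be seen as a
multiset $\Sigma(w)$, whose members are the weights of $w$. We set:
$$X_+=\sum_{i<n}\N(e_i-e_{i+1}),\qquad
X_{++}=\{\nu\in\Z^n~|~\nu_1\geq\ldots\geq\nu_n\}$$

We write $\nu\geq\kappa$ when $\nu-\kappa\in X_+$, and we put
$\deg\nu=\sum\nu_i$. We will use the following form of the Cartan--Weyl theorem,
see e.g. \cite{btd}.

\begin{theorem}
  The weights of an irreducible representation of $U_n$ have a greatest element,
  and this gives a bijection between the classes of irreducible representations
  and $X_{++}$. Any representation $w$ is a direct sum of irreducible ones, and
  is determined up to equivalence by $\Sigma(w)$.
\end{theorem}

Let $w_\nu$ be the irreducible representation corresponding to $\nu\in X_{++}$.
By Schur's lemma a scalar matrix $t\in\T$ acts in $w_\nu$ as a scalar, which
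must be $t^{\deg\nu}$. So the coefficients of $w_\nu$ belong to
$\cR_{\deg\nu}$.

The weights for $O_n^*$ are defined in \cite{bve} by using the following group.

\begin{definition}
  The diagonal group $L_n$ has generators $g_1,\ldots,g_n$ and relations
  $g_i^2=1$, $g_ig_jg_k=g_kg_jg_i$. Its elements are called even or odd,
  according to the parity of their length.
\end{definition}

Setting the off-diagonal generators equal to zero in Definition~1.1 gives
$C^*(L_n)$. We denote again by $a\mapsto a'$ the resulting Hopf algebra morphism
$\cA\to\C[L_n]$, so that $u_{ij}'=\delta_{ij}g_i$. The corepresentations of a
group algebra are direct sums of group elements. Hence for any corepresentation
$r$ we have $\Tr(r)'\in\N[L_n]$, and this is the multiset $\Sigma(r)$ of weights
of $r$.

\begin{proposition}
  We have a bijection $\psi:L_n\to\{\nu\in\Z^n~|~\deg\nu=0,1\}$, given by:
  $$\psi(g_{i_1}g_{i_2}g_{i_3}\ldots)=e_{i_1}-e_{i_2}+e_{i_3}-\ldots$$
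  It satisfies $\psi(\lambda\mu)=\psi(\lambda)\pm\psi(\mu)$, with sign $+$ for
  $\lambda$ even and $-$ for $\lambda$ odd.
\end{proposition}

\begin{proof}
  We follow \cite{bve}. The maps $\nu\mapsto e_i-\nu$ satisfy the relations of
  $L_n$, so they define an action on $\Z^n$. We let $\psi(\lambda)$ be the image
  of $0$ under $\lambda$, and both formulae follow. The alternating sums in the
  statement are exactly the vectors of degree $0$ or $1$.

  For the injectivity, write $\lambda$ as a product of generators of minimal
  length. As before, the letters at odd positions can be freely permuted, and so
  can those at even positions. No $g_i$ occurs at positions of both parities,
  since we could then move these occurrences to positions $1$, $2$ and cancel
  them. Thus the positive and negative parts of $\psi(\lambda)$ count the
  letters at odd and at even positions, and they determine $\lambda$.
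\end{proof}

The positive and the dominant weights are the elements of $L_+=\psi^{-1}(X_+)$
and $L_{++}=\psi^{-1}(X_{++})$, and we write $\lambda\geq\mu$ when
$\lambda\mu^{-1}\in L_+$. These are the sets and the order considered in
Section~7 of \cite{bve}. The classification theorem is as follows.

\begin{theorem}
  The corepresentations of $A_o^*(n)$ have the following properties:
  \begin{enumerate}
  \item Any corepresentation $r$ is determined up to equivalence by $\Sigma(r)$.
  \item If $r$ is irreducible, then $\Sigma(r)$ has a greatest element
    $\lambda_r$.
  \item The map $r\mapsto\lambda_r$ is a bijection from the classes of
    irreducible corepresentations onto $L_{++}$.
  \end{enumerate}
  The irreducible corepresentation with highest weight $\lambda$ is
  $r_\lambda=\theta^{-1}(w_{\psi(\lambda)})$.
\end{theorem}

\begin{proof}
  Extend $\psi$ to a linear map $\C[L_n]\to\C[\Z^n]$. For a word
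  $a=u_{i_1j_1}\ldots u_{i_kj_k}$, both $\psi(a')$ and $\theta(a)'$ are equal to
  the group element $e_{i_1}-e_{i_2}+\ldots$ if $i_l=j_l$ for all $l$, and both
  vanish otherwise. Hence $\psi(a')=\theta(a)'$ for any $a\in\cA$, and with
  $a=\Tr(r)$ we get:
  $$\psi(\Sigma(r))=\Sigma(\theta(r))$$

  Together with Theorem~3.1 and Corollary~2.3, this gives (1).

  Next, $\lambda\geq\mu$ is equivalent to $\psi(\lambda)\geq\psi(\mu)$. Indeed,
  if $\lambda\mu^{-1}$ is even, we have
  $\psi(\lambda\mu^{-1})=\psi(\lambda)-\psi(\mu)$. If it is odd, both
  inequalities fail, because the vectors in $X_+$ have degree $0$.

  By Corollary~2.3, the corepresentations $\theta^{-1}(w_\nu)$ with $\nu\in
  X_{++}$ of degree $0$ or $1$ form a complete list of pairwise inequivalent
  irreducibles. By Proposition~3.3 these are the $r_\lambda$ with $\lambda\in
  L_{++}$. Finally, $\psi(\lambda)$ is the greatest element of
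  $\Sigma(w_{\psi(\lambda)})=\psi(\Sigma(r_\lambda))$, so $\lambda$ is the
  greatest element of $\Sigma(r_\lambda)$. This proves (2) and (3).
\end{proof}

\section{Fusion rules}

We now bring in the product and the involution. Let $\cA_0$, $\cA_1$ be the
spans of the words of even and odd length, so that $\theta(\cA_m)=\cR_m$. Let
$\sigma$ be the automorphism of $\cR$ given by $\sigma(f)(g)=f(\bar g)$. It
exchanges $v_{ij}$ and $\bar v_{ij}$.

\begin{proposition}
  For $a\in\cA_m$ and $b\in\cA$ we have:
  $$\theta(ab)=\theta(a)\,\sigma^m(\theta(b)),\qquad
  \theta(a^*)=\sigma^m\big(\overline{\theta(a)}\big)$$
  In particular $\theta:\cA_0\to\cR_0$ is an isomorphism of Hopf $*$-algebras,
  that is, $PO_n^*=PU_n$.
\end{proposition}

\begin{proof}
  We can assume that $a$, $b$ are words. Writing $a$ in front of $b$ changes the
  parity of the positions in $b$ exactly when $m=1$. Reversing $a$ changes the
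  parity of its positions exactly when $m=0$. This gives the two formulae. For
  the last assertion, note that $\cA_0$ and $\cR_0$ are the algebras generated
  by the entries of $u\otimes u$ and $v\otimes\bar v$.
\end{proof}

The following statement is Theorem~8.1 of \cite{bve}. In view of Corollary~2.3,
it reduces the decomposition of any tensor product to the same problem for
$U_n$.

\begin{theorem}
  Let $\lambda$, $\mu\in L_{++}$.
  \begin{enumerate}
  \item For $\lambda$ even, $\theta(r_\lambda\otimes r_\mu)\simeq
    w_{\psi(\lambda)}\otimes w_{\psi(\mu)}$ and $\theta(\bar
    r_\lambda)\simeq\bar w_{\psi(\lambda)}$.
  \item For $\lambda$ odd, $\theta(r_\lambda\otimes r_\mu)\simeq
    w_{\psi(\lambda)}\otimes\bar w_{\psi(\mu)}$ and $\bar r_\lambda\simeq
    r_\lambda$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For any representation $w$ of $U_n$ we have $\sigma(w)\simeq\bar w$, since the
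  weights on both sides are $-\Sigma(w)$. The coefficients of $r_\lambda$ lie in
  $\cA_0$ for $\lambda$ even and in $\cA_1$ for $\lambda$ odd, so it suffices to
  apply Proposition~4.1 entrywise.
\end{proof}

As in \cite{bve}, this yields the Cayley graph, and the noncommutativity of the
fusion rules.

\begin{corollary}
  The tensor products with $u$ behave as follows:
  \begin{enumerate}
  \item $r_\lambda\otimes u$ is the direct sum of the $r_{\lambda g_i}$, over
    the indices $i$ with $\lambda g_i\in L_{++}$.
  \item For $n\geq3$ and $\psi(\mu)=(1,1,0,\ldots,0,-2)$ we have $r_\mu\otimes
    u\not\simeq u\otimes r_\mu$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (1) By Pieri's rule, $w_\nu\otimes v$ is the sum of the $w_{\nu+e_i}$, and
  $w_\nu\otimes\bar v$ is the sum of the $w_{\nu-e_i}$, where only the dominant
  weights are kept. Now use Theorem~4.2 and the formula $\psi(\lambda
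  g_i)=\psi(\lambda)\pm e_i$.

  (2) With $w=w_{\psi(\mu)}$, the two products correspond to $w\otimes v$ and
  $v\otimes\bar w$. Their greatest weights are $(2,1,0,\ldots,0,-2)$ and
  $(3,0,\ldots,0,-1,-1)$, which differ.
\end{proof}

\section{Polynomial growth}

The growth exponent is obtained in Theorem~9.2 of \cite{bve} by comparing the
Cayley graphs for $O_n^*$, $PU_n$ and $SU_n$, and by using the result for $SU_n$
from \cite{bv1}. We will count polynomials instead. The interpretation of growth
through dimensions of spaces of words is known, see \cite{dpr}.

\begin{definition}
  The volume of the ball of radius $k$ is $b_k=\sum\dim(r)^2$, where $r$ runs
  over the classes of irreducible corepresentations contained in one of
  $1,u,\ldots,u^{\otimes k}$.
\end{definition}

\begin{theorem}
  With $d=n^2-1$ we have, for any $k\geq1$:
  $$\binom{\lceil k/2\rceil+d}{d}\leq b_k\leq2\binom{nk+d}{d}$$
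  In particular the growth of $A_o^*(n)$ is polynomial, of exponent $n^2-1$.
\end{theorem}

\begin{proof}
  Let $W_k$ be the span of the words of length $k$, which is the space of
  coefficients of $u^{\otimes k}$. The coefficients of pairwise inequivalent
  irreducibles are linearly independent, so $b_k=\dim(W_0+\ldots+W_k)$. From
  $\sum_ju_{1j}^2=1$ we get $W_l\subset W_{l+2}$. Since $\cA_0\cap\cA_1=0$, it
  follows that:
  $$b_k=\dim W_k+\dim W_{k-1}$$

  Put $p=\lceil k/2\rceil$ and $q=\lfloor k/2\rfloor$. The space $\theta(W_k)$
  is spanned by the products of $p$ entries of $v$ and $q$ entries of $\bar v$.
  Let $H_l$ be the space of homogeneous polynomials of degree $l$ in the entries
  of $v$ alone. By Lemma~2.1~(1) its dimension is $\binom{l+d}{d}$. By Cramer's
  rule $c_{ij}=\det(v)\bar v_{ij}$ is a cofactor of $v$, so it is a nonzero
  element of $H_{n-1}$. Therefore:
  $$c_{11}^q\,H_p\ \subset\ \det(v)^q\,\theta(W_k)\ \subset\ H_{p+(n-1)q}$$

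  Multiplication by $c_{11}$ is injective on the polynomial ring $\C[v_{ij}]$,
  the function $\det(v)$ is invertible, and $\theta$ is injective. As
  $p+(n-1)q\leq nk$, we obtain
  $$\binom{p+d}{d}\leq\dim W_k\leq\binom{nk+d}{d}$$
  for all $k\geq0$, and the result follows.
\end{proof}

To conclude, observe that the injectivity argument in Theorem~2.2 used only the
relations $abc=cba$ and $uu^t=1$. It applies without change to the abstract
complex algebra with these relations, mapped to $\cR$ through $\cA$. This
algebra is therefore equal to $\cA$: the relation $u^tu=1$ is automatic, and
passing to the $C^*$-algebra creates no new polynomial relations. In particular
the above proofs cover as well the purely algebraic definition of $O_n^*$
adopted in \cite{bdv}.

\end{document}
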